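\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\Nguyen}{Nguy$\tilde{\text{\^e}}$n}

\begin{document}

\title{Demailly's Conjecture for General Points by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bisui, Grifo, H\`a and \Nguyen{} that Demailly's bound for the $m$-th symbolic power holds for a general set of at least $(2m+2)^N$ points in $\PP^N$, where $N \geqslant 3$. The proof consists of polynomial division and dimension counts. It is the same in every characteristic, and it needs only $(m+3)^N$ points.
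\end{abstract}

\maketitle


\section{Introduction} \label{sec.intro}

Let $\kk$ be an algebraically closed field, and let $I \subseteq \kk[\PP^N_\kk]$ be the defining ideal of a nonempty finite set $\XX \subseteq \PP^N_\kk$. The \emph{symbolic power} $I^{(n)}$ is generated by the forms having multiplicity at least $n$ at every point of $\XX$. We write $\alpha(I^{(n)})$ for the smallest degree of a nonzero form of this kind, and
$$\ahat(I) = \inf_{n \geqslant 1} \dfrac{\alpha(I^{(n)})}{n}$$
for the \emph{Waldschmidt constant} of $I$. Working over the complex numbers, Demailly \cite{Demailly} predicted that each single value $\alpha(I^{(m)})$ bounds all the others from below, as follows. The case $m=1$ is Chudnovsky's Conjecture \cite{Chudnovsky}.

\begin{conjecture}[Demailly]
For all $m, n \geqslant 1$,
\begin{equation}
\tag{D} \label{eq.D}
\dfrac{\alpha(I^{(n)})}{n} \geqslant \dfrac{\alpha(I^{(m)})+N-1}{m+N-1}.
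\end{equation}
\end{conjecture}

The case of the complex projective plane is due to Esnault and Viehweg \cite{EV}. For fixed $m$ and sufficiently many \emph{very general} points, the bound was obtained by Malara, Szemberg and Szpond \cite{MSS} and by Chang and Jow \cite{CJ}, following work of Dumnicki and Tutaj-Gasi\'nska \cite{DTG} on the case $m=1$. Here ``very general'' allows a different open condition on $\XX$ for each $n$. Bisui, Grifo, H\`a and \Nguyen{} \cite[Theorem 2.9]{BGHN} showed that one open condition serves for all $n$: if $N \geqslant 3$, then \eqref{eq.D} holds for a \emph{general} set of $s \geqslant (2m+2)^N$ points, in any characteristic. Smaller numbers of general points were later treated in \cite{BN, BM}.

The conjecture has since been settled for all finite sets, by H\`a and Sivakumar \cite{HS} in characteristic $0$ and by Pokora and Szemberg \cite{PS} in positive characteristic. Dinh and H\`a \cite{DH} gave a second proof in characteristic $0$.

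In this paper, we show that the theorem on general points needs much less than any of these proofs uses. We prove the following statement, which contains \cite[Theorem 2.9]{BGHN} because $m+3 \leqslant 2m+2$.

\medskip

\noindent\textbf{Theorem \ref{thm.main}.} Let $\kk$ be an algebraically closed field of any characteristic, and fix $N \geqslant 3$, $m \geqslant 1$ and $s \geqslant (m+3)^N$. Then the defining ideal of a general set of $s$ points in $\PP^N_\kk$ satisfies \eqref{eq.D} for all $n \geqslant 1$ simultaneously.

\medskip

The proof in \cite{BGHN} goes through a containment of Harbourne--Huneke type. It relies on the uniform containment theorem for symbolic powers \cite{ELS, HH}, a regularity bound for fat points \cite{TV}, the lower bound of \cite{DTG} for generic points, and Krull's specialization of ideals \cite{Krull}. The proof given by \cite{HS} and \cite{PS} together takes place in characteristic $p$. It decomposes a polynomial over the subring of $p^e$-th powers, isolates one coefficient by a Hasse derivative, and applies a strict growth property of the numbers $\alpha(I^{(n)})$. Characteristic $0$ is then reached by reduction modulo $p$. The proof in \cite{DH} combines reduction modulo $p$ with Frobenius powers and inverse systems.

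None of these tools appears below. Instead we use one observation, Lemma \ref{lem.division}, about division by $N$ polynomials whose leading monomials are powers of the $N$ variables, and we apply it twice. The first application shows that a certain interpolation matrix has full row rank for a grid of $k^N$ points, and hence for $k^N$ general points. The second shows that this single rank condition forces $\alpha(I^{(n)})/n \geqslant k - \varepsilon$ for every $n$, where $\varepsilon > 0$ is chosen in advance. We can afford to lose $\varepsilon$: for $k = \lfloor \sqrt[N]{s} \rfloor$, a count of coefficients shows that the right hand side of \eqref{eq.D} is strictly less than $k$. The argument depends on the points being general, and it does not recover the results of \cite{HS, PS} for arbitrary sets.

The plan of comparing both sides of \eqref{eq.D} with $\lfloor \sqrt[N]{s} \rfloor$ comes from \cite{DTG, MSS, CJ}, and Lemma \ref{lem.upper} is a variant of the counts made there and in \cite[Lemma 2.4]{BGHN}. Lemma \ref{lem.division}(1) is standard polynomial division, and Lemma \ref{lem.division}(2) is a special case of B\'ezout's inequality with multiplicities (cf. \cite[Section 12.4]{Fulton}). Lemma \ref{lem.lower} is modeled on a familiar argument with Seshadri constants; see Remark \ref{rmk.Seshadri}. Our contribution is to use these classical ideas for the passage from very general to general points. All three lemmas are proved in full.


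\section{Demailly's bound for general points} \label{sec.proof}

This section contains the whole proof. As usual, a property holds for a \emph{general} set of $s$ points if it holds on a dense open subset of the variety of $s$-element subsets of $\PP^N_\kk$, which is the locus of reduced subschemes in the Hilbert scheme. This variety is the quotient, by the symmetric group, of the irreducible variety of $s$-tuples of distinct points. Since the quotient map is open, it is enough to find a nonempty open set of such tuples in an affine chart $\AA^N \subseteq \PP^N_\kk$.

We therefore work in $S = \kk[x_1, \dots, x_N]$. Let $\mm_P \subseteq S$ be the ideal of a point $P \in \AA^N$. For a finite set $\XX \subseteq \AA^N$ and $n \geqslant 1$, put
$$V_n(\XX) = \bigoplus_{P \in \XX} S/\mm_P^n, \quad \text{so that} \quad \dim_\kk V_n(\XX) = |\XX| \binom{n+N-1}{N}.$$
The natural map $S \to V_n(\XX)$ is surjective, by the Chinese Remainder Theorem. We say that a polynomial \emph{vanishes to order $n$ on $\XX$} if it lies in the kernel. If $I$ is the defining ideal of $\XX$ in $\PP^N_\kk$, then dehomogenizing shows that $\alpha(I^{(n)})$ is the smallest degree of a nonzero polynomial vanishing to order $n$ on $\XX$.

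Leading monomials are taken in the graded lexicographic order with $x_1 > \dots > x_N$.

\begin{lemma} \label{lem.division}
Let $\XX \subseteq \AA^N$ be finite. For $i = 1, \dots, N$, suppose that $g_i \in S$ has leading monomial $x_i^{d_i}$ and vanishes to order $t_i$ on $\XX$, where $d_i, t_i \geqslant 1$.
\begin{enumerate}
\item For every $\ell \geqslant 1$, the space $V_\ell(\XX)$ is spanned by the images of the products
$$\prod_{i=1}^N x_i^{a_i} g_i^{b_i} \quad \text{with} \quad 0 \leqslant a_i < d_i, \quad b_i \geqslant 0, \quad \sum_{i=1}^N t_i b_i < \ell.$$
\item We have $|\XX| \, t_1 \cdots t_N \leqslant d_1 \cdots d_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The displayed product has leading monomial $\prod_i x_i^{a_i + d_i b_i}$. If the condition $\sum_i t_i b_i < \ell$ is dropped, then every monomial arises in this way, so the products span $S$ by induction on the leading monomial. Those with $\sum_i t_i b_i \geqslant \ell$ map to zero in $V_\ell(\XX)$.

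(2) Counting the spanning set in (1) gives
$$|\XX| \binom{\ell+N-1}{N} \leqslant d_1 \cdots d_N \cdot \#\Big\{ b \in \ZZ_{\geqslant 0}^N ~\Big|~ \sum_i t_i b_i < \ell \Big\}.$$
As $\ell \to \infty$, the number of lattice points on the right is asymptotic to the volume $\ell^N/(N! \, t_1 \cdots t_N)$ of the corresponding simplex. Divide by $\ell^N/N!$ and take the limit.
\end{proof}

The next lemma bounds the left hand side of \eqref{eq.D} on an open set that does not depend on $n$.

\begin{lemma} \label{lem.lower}
Let $k, t \geqslant 1$ be integers. There is a nonempty open set $U$ of $k^N$-tuples of distinct points in $\AA^N$ with the following property. If $\YY \in U$, $n \geqslant 1$, and $f \in S$ is a nonzero polynomial vanishing to order $n$ on $\YY$, then
$$\dfrac{\deg f}{n} \geqslant k \left( \dfrac{t}{t+N} \right)^{N-1}.$$
\end{lemma}

\begin{proof}
Set $D = k(t+N)$, and let $S_{<D}$ be the space of polynomials of degree less than $D$. Let $U$ consist of the $k^N$-tuples $\YY$ of distinct points for which
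\begin{equation} \label{eq.onto}
S_{<D} \longrightarrow V_t(\YY) \ \text{ is surjective.}
\end{equation}
This map records the Taylor coefficients of order less than $t$ at the points of $\YY$, so its matrix has entries that are polynomials in their coordinates. Thus $U$ is open.

To see that $U$ is nonempty, choose $C \subseteq \kk$ with $|C| = k$. Apply Lemma \ref{lem.division}(1) to the grid $C^N$ and the polynomials $g_i = \prod_{c \in C} (x_i - c)$, with $d_i = k$, $t_i = 1$ and $\ell = t$. The products that span $V_t(C^N)$ have degree $\sum_i a_i + k \sum_i b_i < kN + kt = D$. Hence the grid, listed in any order, lies in $U$.

Now let $\YY \in U$, let $f$ be as in the statement, and set $d = \deg f \geqslant 1$. A linear change of coordinates preserves degrees, orders of vanishing and \eqref{eq.onto}. As $\kk$ is infinite, we may therefore assume that the top degree form of $f$ is nonzero at $(1, 0, \dots, 0)$. Then $f$ has leading monomial $x_1^d$. For $i = 2, \dots, N$, use \eqref{eq.onto} to choose $h_i \in S_{<D}$ with the same image in $V_t(\YY)$ as $x_i^D$. The polynomial $x_i^D - h_i$ has leading monomial $x_i^D$ and vanishes to order $t$ on $\YY$. Lemma \ref{lem.division}(2), applied to $f, \, x_2^D - h_2, \, \dots, \, x_N^D - h_N$, gives
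$$k^N n \, t^{N-1} \leqslant d \, D^{N-1} = d \, k^{N-1} (t+N)^{N-1},$$
which is the required inequality.
\end{proof}

The right hand side of \eqref{eq.D} is bounded by comparing the number of coefficients with the number of conditions. The position of the points plays no role here.

\begin{lemma} \label{lem.upper}
Let $k, m \geqslant 1$ be integers with $(k-3)(N-1) \geqslant 2m$. If $I$ is the defining ideal of a set $\XX \subseteq \AA^N$ of $s < (k+1)^N$ points, then
$$\alpha(I^{(m)}) \leqslant k(m+N-1) - N.$$
\end{lemma}

\begin{proof}
Set $M = m+N-1$, and let $A = m + \frac{N-1}{2}$ be the average of the $N$ numbers $m, m+1, \dots, M$. By hypothesis,
$$(kM-N+1) - (k+1)A = \tfrac{1}{2}(k-3)(N-1) - m \geqslant 0.$$
Together with the inequality of arithmetic and geometric means, this gives
$$\binom{kM}{N} \geqslant \dfrac{(kM-N+1)^N}{N!} \geqslant (k+1)^N \dfrac{A^N}{N!} \geqslant (k+1)^N \binom{M}{N} > \dim_\kk V_m(\XX).$$
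The polynomials of degree at most $kM-N$ form a space of dimension $\binom{kM}{N}$, so a nonzero one maps to zero in $V_m(\XX)$.
\end{proof}

It remains to put the two bounds side by side.

\begin{theorem} \label{thm.main}
Let $\kk$ be an algebraically closed field of any characteristic, and fix $N \geqslant 3$, $m \geqslant 1$ and $s \geqslant (m+3)^N$. Then the defining ideal $I$ of a general set of $s$ points in $\PP^N_\kk$ satisfies \eqref{eq.D} for all $n \geqslant 1$ simultaneously. Equivalently,
$$\ahat(I) \geqslant \dfrac{\alpha(I^{(m)})+N-1}{m+N-1}.$$
In particular, this holds for all $s \geqslant (2m+2)^N$.
\end{theorem}

\begin{proof}
Set $M = m+N-1$ and $k = \lfloor \sqrt[N]{s} \rfloor$. Since $k \geqslant m+3$ and $N \geqslant 3$, we have $(k-3)(N-1) \geqslant 2m$. Fix $t$ so large that
\begin{equation} \label{eq.t}
k \left( \dfrac{t}{t+N} \right)^{N-1} \geqslant k - \dfrac{1}{M},
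\end{equation}
and let $U$ be the open set given by Lemma \ref{lem.lower}. The $s$-tuples of distinct points in $\AA^N$ whose first $k^N$ entries form an element of $U$ make up a nonempty open set. If $I$ is the defining ideal of such a tuple, then for every $n \geqslant 1$,
$$\dfrac{\alpha(I^{(n)})}{n} \geqslant \dfrac{kM-1}{M} \geqslant \dfrac{\alpha(I^{(m)})+N-1}{m+N-1}.$$
The first inequality follows from Lemma \ref{lem.lower} and \eqref{eq.t}, and the second is Lemma \ref{lem.upper}.
\end{proof}

\begin{remark}
The assumptions on $N$ and $s$ were used only to ensure that $(k-3)(N-1) \geqslant 2m$. The same proof therefore works whenever $N \geqslant 2$ and $s \geqslant \left(3 + \left\lceil \frac{2m}{N-1} \right\rceil\right)^N$. Thresholds of a similar shape appear in \cite{CJ, BM}.

The open set is also explicit. By Bernoulli's inequality, $t = kN^2(m+N-1)$ satisfies \eqref{eq.t}. All that is asked of the $s$ points is that some $k^N$ of them satisfy the rank condition \eqref{eq.onto} for this value of $t$.
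\end{remark}

\begin{remark} \label{rmk.Seshadri}
Lemma \ref{lem.lower} has the following geometric origin (cf. \cite[Theorem 1.2.17 and Section 5.1]{Lazarsfeld}). Let $H$ be the hyperplane class and $E$ the total exceptional divisor on the blowup of $\PP^N_\kk$ at $k^N$ points. The grid is cut out by forms of degree $k$, so for the grid the class $L = (k+\varepsilon)H - E$ is ample for every rational $\varepsilon > 0$. For fixed $\varepsilon$, ampleness is an open condition on the points. When $L$ is ample, every effective class $dH - nE$ satisfies
$$0 \leqslant (dH - nE) \cdot L^{N-1} = d(k+\varepsilon)^{N-1} - nk^N.$$
In our proof, \eqref{eq.onto} replaces ampleness and Lemma \ref{lem.division}(2) replaces the intersection number.
\end{remark}


\end{document}
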